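\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dH}{d^{\rm Haus}}
\newcommand{\dP}{d^{\rm pack}}

\begin{document}

\title{Fractional Calculus and the Attainable Dimensions of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The graph of a generalized Weierstrass function loses $\beta$ in dimension under a fractional integral of order $\beta$. We determine what replaces this law for an arbitrary continuous function. As a function of the order, the upper box dimension is convex and falls at least at unit rate until it reaches one, and every such function occurs. The lower box dimension can fall more slowly, and two explicit inequalities characterize its possible behavior. The Hausdorff dimension can be prescribed freely between $1$ and $2-\beta$ on any countable set of orders. The linear law nevertheless holds for a prevalent H\"older function, in Hausdorff dimension and for all orders at once.
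\end{abstract}

\maketitle

\section{Introduction}

An ordinary derivative or integral changes the smoothness of a function by a whole unit, which is too large a step to lead from one fractal curve to another. The fractional calculus takes smaller steps, and since Hardy and Littlewood it has been known to shift H\"older exponents by the order of the operation \cite{SKM}. When the dimension of the graph became a standard measure of roughness, it was natural to expect that it would shift in the same way. Tatom \cite{Tatom} and Z\"ahle and Ziezold \cite{ZZ} gave early support to this expectation.

Rocco and West \cite{RW} examined the generalized Weierstrass function $W$, whose graph has dimension $D\in(1,2)$. Writing $I^\beta$ for the integral of order $\beta$, and for the derivative when $\beta<0$, their result is
\begin{equation}\label{law}
{\rm Dim}[I^\beta W]=D-\beta,\qquad D-2<\beta<D-1 .
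\end{equation}
They did not specify which dimension is meant, and they took (\ref{law}) as representative of fractal functions in general.

For Weierstrass series the choice of dimension turns out to be harmless. The box dimension is classical \cite{HuLau}. The Hausdorff dimension was found by Hunt for random phases \cite{Hunt}, by Shen for integer bases \cite{Shen}, and recently by Iuzhakov and by Liu for all real bases \cite{Liu}.

For other functions the linear relation has circulated as a conjecture \cite{LiangSurvey,APM}, and much less is known. Liang proved that box dimension one is preserved by integration \cite{Liang}. Wu, Ji and Zhang proved that if the upper box dimension of the graph is $D$, then after integration it is at most $D-(D-1)\beta$ \cite{WJZ}. The closest work to ours is that of Tian and Liang \cite{TL}. For $h$-H\"older functions whose oscillation on short intervals $J$ is at least $c|J|^H$, they bound the box dimensions of the integral from below by $\max\{1,2-H-\beta H/h\}$. They attain this bound with a series of sparse tents, so the dimension can fall along a straight line steeper than (\ref{law}).

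Our aim is to find everything that can happen, assuming nothing but continuity. We characterize the functions of $\beta$ that occur as the upper box dimension of the graph of $I^\beta f$ (Theorem~\ref{thm:upper}) and those that occur as its lower box dimension (Theorem~\ref{thm:lower}). The two answers differ. The upper box dimension is at most $\max\{1,D-\beta\}$, whereas the best bound for the lower box dimension has a nonlinear correction. We then show that the Hausdorff dimensions at different orders are unrelated, and in particular that integration can raise them (Theorem~\ref{thm:haus}). Finally we give a precise sense in which (\ref{law}) is generic (Theorem~\ref{thm:prev}).

\section{Dimension Profiles}

Let $f$ be real and continuous on $[0,1]$. All functions are taken to vanish for $t<0$. The Riemann--Liouville integral is
\begin{equation}
I^\beta f=\kappa_\beta*f,\qquad \kappa_\beta(t)=\frac{t^{\beta-1}}{\Gamma(\beta)}\quad(t>0),
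\end{equation}
with $I^0f=f$ and $\kappa_\alpha*\kappa_\beta=\kappa_{\alpha+\beta}$. We use two classical facts \cite{SKM}. For $0<\beta\le1$, the operator $I^\beta$ maps bounded functions boundedly into $\beta$-H\"older functions. Conversely, an $H$-H\"older function $f$ with $f(0)=0$ equals $I^ag$ with $g$ continuous, for every $0<a<H$. Its derivative of order $\beta\le a$ is then $I^{-\beta}f=I^{a-\beta}g$. Statements about the integrals of $g$ therefore include statements about the derivatives of $f$.

Let $\overline d_f(\beta)$, $\underline d_f(\beta)$, $\dH_f(\beta)$ and $\dP_f(\beta)$ be the upper box, lower box, Hausdorff and packing dimensions of the graph of $I^\beta f$ over $[0,1]$. We call these functions of $\beta$ the \emph{profiles} of $f$. An $H$-H\"older graph has upper box dimension at most $2-H$ \cite{Falconer}, so
\begin{equation}\label{trivial}
1\le \dH_f(\beta)\le\underline d_f(\beta),\ \dP_f(\beta)\le\overline d_f(\beta)\le 2-\beta .
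\end{equation}
All four equal one for $\beta\ge1$, and from now on profiles are functions on $[0,1)$.

The box dimensions are governed by the seminorms
\begin{equation}
v_n(g)=\sum_{j=0}^{2^n-1}\osc_{[j2^{-n},(j+1)2^{-n}]}g ,
\end{equation}
where $\osc$ is the supremum minus the infimum. The number of squares of side $2^{-n}$ needed to cover a continuous graph is comparable with $2^n(1+v_n(g))$ \cite{Falconer}. Putting $N_\beta(n)=\log_2\bigl(1+v_n(I^\beta f)\bigr)$, we have
\begin{equation}
\overline u(\beta):=\overline d_f(\beta)-1=\limsup_n\frac{N_\beta(n)}n,\qquad
\underline u(\beta):=\underline d_f(\beta)-1=\liminf_n\frac{N_\beta(n)}n .
\end{equation}
Clearly $v_n(g)\le\Var g$ and $v_n(g)\le2^{n+1}\|g\|_\infty$, and for continuous $g$ we have $v_n(g)\le v_{n+1}(g)\le2v_n(g)$. Together with the H\"older property of $I^\beta f$ this gives, for all $m$ and $n$,
\begin{equation}\label{Nbasic}
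N_\beta(m)\le(1-\beta)m+O(1),\qquad N_\beta(m)\le N_\beta(n)+(m-n)_+ .
\end{equation}

Subtracting $f(0)$ changes $I^\beta f$ by a monotone function, and so does not affect the box profiles. We may therefore assume $f(0)=0$. If $g$ is continuous and $g(0)=0$, a delay $g(\cdot-s)$ with $s\ge0$ multiplies $v_n$ by at most two, because a translated dyadic interval lies in two adjacent ones. Hence
\begin{equation}\label{conv}
v_n(k*g)\le2\|k\|_1\,v_n(g),\qquad k\in L^1(0,\infty).
\end{equation}
The same observation is used in Ref.~\cite{TL}.

\section{Fractional Calculus and the Box Dimensions}

We first derive two inequalities that hold for every function, and then build functions showing that there are no further restrictions. In this section constants may depend on $f$ and on the orders, but never on the scale.

\subsection{Raising the order}

\begin{lemma}\label{lem:forward}
If $g$ is continuous, $g(0)=0$ and $0<\epsilon<1$, then $v_n(I^\epsilon g)\le C\sum_{m=0}^n2^{-\epsilon m}v_m(g)$.
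\end{lemma}

\begin{proof}
Let $A_\lambda g(t)=\int_{t-\lambda}^tg$. Since $s^{\epsilon-1}=(1-\epsilon)\int_s^\infty\lambda^{\epsilon-2}d\lambda$,
\[
I^\epsilon g=\frac{1-\epsilon}{\Gamma(\epsilon)}\int_0^\infty\lambda^{\epsilon-2}A_\lambda g\,d\lambda .
\]
For $\lambda\le2^{-n}$, (\ref{conv}) gives $v_n(A_\lambda g)\le2\lambda v_n(g)$. For $2^{-m-1}<\lambda\le2^{-m}$ with $0\le m<n$,
\[
v_n(A_\lambda g)\le\Var A_\lambda g=\int_0^1|g(t)-g(t-\lambda)|\,dt\le2^{1-m}v_m(g).
\]
For $\lambda>1$ the same integral is at most $v_0(g)$. Integrating these bounds against $\lambda^{\epsilon-2}$ proves the lemma.
\end{proof}

Take $g=I^\beta f$, write $b=1-\beta$, and let $0<\epsilon<b$. The lemma gives
\begin{equation}\label{forward}
N_{\beta+\epsilon}(n)\le\max_{0\le m\le n}\,[N_\beta(m)-\epsilon m]+O(\log n),
\end{equation}
and it follows at once that
\begin{equation}\label{upperslope}
\overline u(\beta+\epsilon)\le\max\{0,\overline u(\beta)-\epsilon\}.
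\end{equation}

The lower box dimension controls $N_\beta$ only at certain scales, and the best scale at the new order is a different one. For $0\le u\le b$ and $x>0$, put
\begin{equation}\label{envelope}
E(m)=\min\{bm,\ ux+(m-x)_+\},\qquad m_*=\frac{ux}{b},\qquad n_*=\frac{x(b-\epsilon u)}{b(1-\epsilon)} .
\end{equation}
Then $m_*\le x\le n_*$, and direct substitution shows that
\begin{equation}\label{balance}
(b-\epsilon)m_*=(1-\epsilon)n_*-(1-u)x=Fn_*,
\end{equation}
where
\begin{equation}\label{Fdef}
F=F(\beta,u,\epsilon)=\frac{u(b-\epsilon)(1-\epsilon)}{b-\epsilon u}
=u-\epsilon+\frac{\epsilon(1-u)(b-u)}{b-\epsilon u}.
\end{equation}
Note that $F\le(1-\epsilon)u$. On the intervals $[0,m_*]$, $[m_*,x]$ and $[x,n_*]$, the quantity $E(m)-\epsilon m$ is at most $(b-\epsilon)m$, $ux-\epsilon m$ and $(1-\epsilon)m-(1-u)x$, respectively. By (\ref{balance}) it is at most $Fn_*$ throughout $[0,n_*]$.

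Now let $u=\underline u(\beta)$, and let $x\to\infty$ through integers with $N_\beta(x)=ux+o(x)$. By (\ref{Nbasic}), $N_\beta(m)\le E(m)+o(x)$ uniformly in $m$. Applying (\ref{forward}) at $n=\lfloor n_*\rfloor$, we obtain
\begin{equation}\label{lowerslope}
\underline u(\beta+\epsilon)\le F(\beta,\underline u(\beta),\epsilon).
\end{equation}

\subsection{Intermediate orders}

The next lemma is the moment inequality for fractional powers of an operator \cite{Komatsu}, applied to the seminorm $v_n$. We include a proof because the constant must not depend on $n$.

\begin{lemma}\label{lem:moment}
If $g$ is continuous, $g(0)=0$, $0<\epsilon<a<1$ and $\theta=\epsilon/a$, then
\[
1+v_n(I^\epsilon g)\le C\,(1+v_n(g))^{1-\theta}\,(1+v_n(I^ag))^{\theta}.
\]
\end{lemma}

\begin{proof}
Let $k=\kappa_\epsilon1_{(1,\infty)}$, and let $\nu$ be its distributional derivative. This is a finite measure of total mass zero, made of an atom at $1$ and a density $O(s^{\epsilon-2})$ on $(1,\infty)$. Put $K=\kappa_{1-a}*\nu$. Then $K$ is locally integrable and $\kappa_a*K=\kappa_1*\nu=k$. For large $t$,
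\[
K(t)=\int[\kappa_{1-a}(t-s)-\kappa_{1-a}(t)]\,d\nu(s)=O(t^{\epsilon-a-1}).
\]
Indeed, the bracket is $O(st^{-1-a})$ for $s\le t/2$, and for $s>t/2$ each of its two terms contributes $O(t^{\epsilon-a-1})$. Thus $K\in L^1(0,\infty)$.

With $K_\lambda(t)=\lambda^{\epsilon-a-1}K(t/\lambda)$, scaling gives
\[
I^\epsilon g=(\kappa_\epsilon1_{(0,\lambda)})*g+K_\lambda*I^ag\qquad(\lambda>0).
\]
By (\ref{conv}), $v_n(I^\epsilon g)\le C\lambda^\epsilon v_n(g)+C\lambda^{\epsilon-a}v_n(I^ag)$. Choose $\lambda^a=(1+v_n(I^ag))/(1+v_n(g))$.
\end{proof}

Thus for $\beta=(1-\theta)\beta_0+\theta\beta_1$,
\begin{equation}\label{convex}
N_\beta(n)\le(1-\theta)N_{\beta_0}(n)+\theta N_{\beta_1}(n)+O(1),
\end{equation}
and $\overline u$ is convex. Taking $\beta_0=0$ and using $N_0(n)\le n+O(1)$, we also find that
\begin{equation}\label{backward}
\frac{1-\overline u(\beta)}{\beta}\quad\text{and}\quad\frac{1-\underline u(\beta)}{\beta}\quad\text{are non-increasing on }(0,1).
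\end{equation}

\subsection{Prescribing the oscillation at every scale}

Our examples are made of rows of narrow tents, which we call combs. Tian and Liang \cite{TL} superpose one comb per scale, with a fixed power law for the widths and heights. We need many combs at each scale, with arbitrary widths and heights, and we place them on disjoint intervals to rule out cancellation.

\begin{lemma}\label{lem:comb}
For each integer $m>16$, let $L_m$ be a nonempty set of at most $m+1$ pairs $(\alpha,y)$ with $\alpha\ge0$ and $y\ge m$. Put
\[
\Phi_m(\beta)=\max_{(\alpha,y)\in L_m}(m-\alpha-\beta y).
\]
There is a continuous $f$ such that, for every $\beta\in[0,1)$,
\begin{align}
N_\beta(n)&\ge\max_{16<m\le n}\Phi_m(\beta)-O(\sqrt n),\label{comblow}\\
N_\beta(n)&\le\max\Bigl\{0,\ \max_{16<m\le n^2}[\Phi_m(\beta)-(m-n)_+]\Bigr\}+O(\log n).\label{combup}
\end{align}
\end{lemma}

\begin{proof}
To each $m$ and each $(\alpha,y)\in L_m$, allot an interval $U$ made of $M=\lfloor2^m/m^4\rfloor\ge1$ consecutive dyadic intervals of length $2^{-m}$. Lay these intervals side by side from $0$, in order of increasing $m$. They fit in $[0,1]$ because $\sum_{m>16}(m+1)m^{-4}<1$. Set
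\[
w=2^{-y-1},\qquad h=2^{-\alpha-\sqrt m}.
\]
In each dyadic interval $J=[p,p+2^{-m}]$ of $U$, put a symmetric tent of height $h$ on $[p+w,p+2w]$. The sum of these $M$ tents is a comb $T$, and $f$ is the sum of all the combs. It is nonnegative, and it is continuous because the heights tend to zero.

For the lower bound let $0<\beta<1$ and $g=I^\beta f$. Then
\[
g(p+2w)-2g(p+w)+g(p)=\int[\kappa_\beta(p+2w-s)-2\kappa_\beta(p+w-s)+\kappa_\beta(p-s)]f(s)\,ds .
\]
For $s<p$ the bracket is nonnegative, since $\kappa_\beta$ is convex on $(0,\infty)$. On $[p,p+w]$ we have $f=0$. On the tent the bracket is at least $\kappa_\beta(w)$. Hence $\osc_Jg\ge c\,hw^\beta$, and this is obvious when $\beta=0$. So $v_n(g)\ge v_m(g)\ge cMhw^\beta$ for $n\ge m$, which gives (\ref{comblow}).

For the upper bound we estimate each comb in two ways. The case $\beta=0$ of both estimates is immediate, so let $\beta>0$. If $\tau$ is the unit tent, then $(I^\beta\tau)'=\kappa_\beta*\tau'$ is bounded, and it is $O(t^{\beta-2})$ at infinity because $\int\tau'=0$. It is therefore integrable, and by scaling
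\[
v_n(I^\beta T)\le\Var I^\beta T\le C\,2^mhw^\beta .
\]
Next write $T=\overline T1_U+R$, where $\overline T\le h$ is the mean of $T$ on $U$. The function $I^\beta1_U$ is a difference of two monotone functions and has variation at most $C$. Also $|R|\le h$, and the primitive of $R$ is bounded by $hw$. Split the integral $\int_0^\infty\kappa_\beta(s)R(t-s)\,ds$ at $s=w$ and integrate the second piece by parts. This gives $\|I^\beta R\|_\infty\le Chw^\beta$, so $v_n(I^\beta T)\le Ch+C2^nhw^\beta$. The two estimates together yield
\[
v_n(I^\beta T)\le C\,2^{-\sqrt m}\bigl(1+2^{\,m-\alpha-\beta y-(m-n)_+}\bigr).
\]
Now sum over all combs. The series $\sum(m+1)2^{-\sqrt m}$ converges, and the combs with $m>n^2$ contribute at most $C\sum_{m>n^2}(m+1)2^{n-\sqrt m}=O(n^3)$. This proves (\ref{combup}).
\end{proof}

\subsection{The attainable box profiles}

\begin{theorem}\label{thm:upper}
A function $d:[0,1)\to[1,2]$ is the upper box profile of a continuous function if and only if it is convex and
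\begin{equation}\label{thm1cond}
d(\beta+\epsilon)\le\max\{1,d(\beta)-\epsilon\}\qquad(0\le\beta<\beta+\epsilon<1).
\end{equation}
In that case $f$ can be chosen so that $\underline d_f=\overline d_f=d$.
\end{theorem}

\begin{proof}
Necessity is (\ref{upperslope}) and (\ref{convex}). For sufficiency put $u=d-1$, and list as $\beta_1,\beta_2,\dots$ the rational points of $(0,1)$ at which $u>0$, if there are any. Let $1-A_j-B_j\beta$ be the supporting line of $u$ at $\beta_j$ whose slope is the right derivative. Then $B_j\ge1$ by (\ref{thm1cond}), and $A_j\ge0$ because $u(0)\le1$. Apply Lemma~\ref{lem:comb} with
\[
L_m=\{(mA_j,mB_j):j\le m\}\cup\{(m-mu(0),\,m^2)\}.
\]
The last pair allows for a jump of $u$ at zero. It contributes $mu(0)$ to $\Phi_m(0)$, and at most $1/(4\beta)$ to $\Phi_m(\beta)$ when $\beta>0$. Hence $\Phi_m(\beta)\le mu(\beta)+O(1)$ for each $\beta$.

Supporting lines have locally bounded slopes in $(0,1)$, so $\Phi_m(\beta)/m\to u(\beta)$ whenever $u(\beta)>0$. Since $0\le u\le1$ and $N_\beta\ge0$, the bounds (\ref{comblow}) and (\ref{combup}) give $N_\beta(n)/n\to u(\beta)$ for every $\beta$.
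\end{proof}

\begin{theorem}\label{thm:lower}
A function $d$ on $[0,1)$ with $1\le d(\beta)\le2-\beta$ is the lower box profile of a continuous function if and only if
\begin{enumerate}
\item[(i)] $(2-d(\beta))/\beta$ is non-increasing on $(0,1)$, and
\item[(ii)] for $0\le\beta<\beta+\epsilon<1$,
\[
d(\beta+\epsilon)\le d(\beta)-\epsilon+\epsilon\,\frac{(2-d(\beta))\,(2-\beta-d(\beta))}{1-\beta-\epsilon\,(d(\beta)-1)} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
With $u=d-1$, condition (ii) reads $u(\beta+\epsilon)\le F(\beta,u(\beta),\epsilon)$. Necessity is therefore (\ref{backward}) and (\ref{lowerslope}).

For sufficiency we devote a long block of scales to each rational order in turn. Banaji and Rutar \cite{BR} use a similar scheme for the intermediate dimensions of sets. Let $\beta_1,\beta_2,\dots$ list every rational number in $[0,1)$ infinitely often, and put $u_k=u(\beta_k)$. Choose integers $x_0=4$ and $x_k\ge2kx_{k-1}^2$, with $u_kx_k\ge x_{k-1}^2+1$ whenever $u_k>0$. The $k$th block is $x_{k-1}^2<m\le x_k^2$. In it, let $E$ be the function (\ref{envelope}) with $b=1-\beta_k$, $u=u_k$ and $x=x_k$, and put
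\[
L_m=\bigl\{(bm-E(m),\,m),\ \ (0,\,(m-E(m))/\beta_k)\bigr\},
\]
omitting the second pair if $\beta_k=0$. Both pairs are admissible because $E(m)\le bm$. They give, respectively,
\begin{equation}\label{twolines}
\Phi_m(\beta)\ge E(m)-(\beta-\beta_k)m,\qquad
\Phi_m(\beta)\ge m-\frac{\beta}{\beta_k}\,(m-E(m)),
\end{equation}
and $\Phi_m(\beta_k)=E(m)$. Let $f$ be given by Lemma~\ref{lem:comb}.

We first show that $\underline u\ge u$. Fix $\beta$, and let $n$ lie in the $k$th block. By (\ref{comblow}) it suffices to find $m\le n$ with $\Phi_m(\beta)\ge nu(\beta)-1$, unless $u(\beta)=0$.

Suppose that $\beta<\beta_k$. Since $E(n)\ge u_kn$, the second bound in (\ref{twolines}) gives
\[
\Phi_n(\beta)\ge n\bigl[1-\beta(1-u_k)/\beta_k\bigr]\ge nu(\beta).
\]
The last step is (i) when $\beta>0$ and is trivial when $\beta=0$.

Suppose that $\beta=\beta_k+\epsilon$ with $\epsilon\ge0$. By (ii), $u(\beta)\le F=F(\beta_k,u_k,\epsilon)$, so we may assume $u_k>0$. Define $m_*$ and $n_*$ by (\ref{envelope}). Then $\lfloor m_*\rfloor$ lies in the $k$th block, and we use the first bound in (\ref{twolines}) in three ranges.
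\begin{itemize}
\item If $n\le m_*$, then $\Phi_n(\beta)\ge(1-\beta)n\ge nu(\beta)$.
\item If $m_*<n\le n_*$, then $\Phi_{\lfloor m_*\rfloor}(\beta)\ge(b-\epsilon)m_*-1\ge Fn-1$ by (\ref{balance}).
\item If $n>n_*$, then $\Phi_n(\beta)\ge\min\{(1-\beta)n,\ (1-\epsilon)n-(1-u_k)x_k\}$. The second entry equals $Fn$ at $n=n_*$ and has slope $1-\epsilon\ge F$, so both entries are at least $nu(\beta)$.
\end{itemize}
This proves $\underline u\ge u$.

For the reverse inequality let $\beta$ be rational, and consider those $k$ with $\beta_k=\beta$. In earlier blocks $\Phi_m(\beta)\le m\le x_{k-1}^2$. In the $k$th block $\Phi_m(\beta)-(m-x_k)_+\le u_kx_k$. So (\ref{combup}) gives $N_\beta(x_k)\le u(\beta)x_k+o(x_k)$, and $\underline u(\beta)=u(\beta)$.

Finally, $u$ is non-increasing by (ii), and together with (i) this makes it continuous on $(0,1)$. Since $\underline u$ is non-increasing by (\ref{lowerslope}), the equality extends to irrational $\beta$.
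\end{proof}

In particular, if the graph of $f$ has lower box dimension $D$, then
\begin{equation}\label{sharp}
\underline d_f(\beta)\le D-\beta+\frac{\beta(2-D)^2}{1-\beta(D-1)} .
\end{equation}
For each $D\in(1,2]$ a single function attains this bound at all orders. To see this, write the right side as $1+u(\beta)$ and set $q=(1-\beta)/u-1$. Condition (ii) is equivalent to $q(\beta+\epsilon)\ge q(\beta)/(1-\epsilon)$, and it holds because here $q(\beta)=q(0)/(1-\beta)$. Condition (i) holds because
\[
\frac{1-u(\beta)}\beta=1+\frac{2-D}{\beta\,[1+(2-D)\beta/(1-\beta)]}.
\]
For example, a graph of lower box dimension $3/2$ can have a half-integral of lower box dimension $7/6$, where the linear law predicts $1$.

\section{What about the Hausdorff Dimension?}

Box dimensions count oscillation wherever it occurs. Hausdorff dimension ignores oscillation that takes place on countably many smooth arcs. We exploit this by placing smooth bumps in the gaps of a Cantor set of positive length. A fractional integral spreads each bump onto the Cantor set, and we can cancel this effect at any one chosen order.

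Starting from $[0,1]$, remove from each of the $2^n$ closed intervals of generation $n$, of length $\ell_n$, the central open gap of length $\rho_n=\ell_n/(n+2)^2$. The remaining set $\Lambda$ has positive Lebesgue measure, and $\ell_n$ is comparable with $2^{-n}$. Write $t_G\in\Lambda$ for the left endpoint of a gap $G$.

Fix a smooth $\varphi\ge0$ with compact support in $(0,1)$ and integral one. Put $\psi_\sigma=\kappa_{\sigma+2}*\varphi^{(4)}$ for $-1\le\sigma\le1$. Then $\psi_\sigma$ vanishes on $(-\infty,0]$, $I^\beta\psi_\sigma=\psi_{\sigma+\beta}$, and $\psi_0=\varphi''$ is supported in $(0,1)$. For $z\ge1$, integration by parts gives
\[
\psi_\sigma(z)=\frac1{\Gamma(\sigma-2)}\int(z-s)^{\sigma-3}\varphi(s)\,ds .
\]
The zeros of $1/\Gamma(\sigma-2)$ in $[-1,1]$ are simple and lie at the integers. Hence, uniformly in $\sigma$,
\begin{align}
&|\psi_\sigma(z)|+|\partial_\sigma\psi_\sigma(z)|\le C(1+|z|)^{-3/2},\qquad|\psi_\sigma'(z)|\le C(1+|z|)^{-3},\label{psiup}\\
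&|\psi_\sigma(z)|\ge c\,\dist(\sigma,\mathbb Z)\,z^{-4}\qquad(z\ge1).\label{psilow}
\end{align}

Choose $a\in[0,1]$, orders $\beta_k\in[0,1)$, and integers $n_1=1$ and $n_{k+1}\ge4k^2n_k^2$. Let $k(n)=k$ for $n_k\le n<n_{k+1}$. Let the coefficients $\xi_G$ be independent and uniform on $[-1,1]$. For $0\le\beta\le1$ define
\begin{equation}\label{X}
X_\beta=\sum_{n\ge1}X_{\beta,n},\qquad
X_{\beta,n}(t)=2^{-\sqrt n}\rho_n^{\,a+\beta}\sum_{G\text{ of generation }n}\xi_G\,\psi_{\beta-\beta_{k(n)}}\Bigl(\frac{t-t_G}{\rho_n}\Bigr).
\end{equation}
The points $t_G$ of one generation are $\rho_n$-separated. So (\ref{psiup}) gives, on the whole line and for all values of the coefficients,
\begin{equation}\label{Xbounds}
|X_{\beta,n}|\le C2^{-\sqrt n}\rho_n^{\,a+\beta},\qquad
|X_{\beta,n}'|\le C2^{-\sqrt n}\rho_n^{\,a+\beta-1},\qquad
|\partial_\beta X_{\beta,n}|\le Cn2^{-\sqrt n}.
\end{equation}
At distance $\delta$ from $\Lambda$, the middle bound improves by a factor $C(\rho_n/\delta)^2$.

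It follows that $X_0$ is bounded and continuous and that $X_\beta=I^\beta X_0$. Moreover $X_\beta$ is H\"older with exponent $\min\{1,a+\beta\}$ when $a+\beta>0$, it is locally Lipschitz off $\Lambda$, and it is Lipschitz in $\beta$ uniformly in $t$. In particular, its graph has upper box dimension at most $\max\{1,2-a-\beta\}$.

\begin{lemma}\label{lem:thin}
If $\beta=\beta_k$ for infinitely many $k$, the graph of $X_\beta$ has Hausdorff dimension one. If $\beta=\beta_k$ for all $k$, it has packing dimension one.
\end{lemma}

\begin{proof}
Off $\Lambda$ the graph is a countable union of Lipschitz arcs. If $\beta=\beta_k$, the terms with $n_k\le n<n_{k+1}$ are supported in the gaps and vanish on $\Lambda$. This proves the second statement.

For the first, put $r=2^{-kn_k}$. By (\ref{Xbounds}), the terms with $n<n_k$ sum to a function with Lipschitz constant at most $C4^{n_k}$. Those with $n\ge n_{k+1}$ sum to at most $C2^{-\sqrt{n_{k+1}}/2}\le Cr$ in modulus. The graph over $\Lambda$ is therefore covered by $C4^{n_k}/r=Cr^{-1-2/k}$ squares of side $r$. Let $k\to\infty$ through the indices with $\beta_k=\beta$.
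\end{proof}

At the other orders the graph is as large as its H\"older exponent allows. The proof uses high moments and a one-sided form of Berman's local nondeterminism \cite{Berman}, which here is a consequence of causality.

\begin{lemma}\label{lem:thick}
Let $S\subset[0,1]$ be compact, and suppose that $\dist(\beta-\beta_k,\mathbb Z)\ge1/n_k$ for all $\beta\in S$ and all $k\ge k_0$. Let $\beta\mapsto Y_\beta$ be a nonrandom Lipschitz map from $S$ to $C[0,1]$. Almost surely, for every $\beta\in S$, the graph of $Z_\beta=X_\beta+Y_\beta$ has Hausdorff dimension at least $2-a-\beta$.
\end{lemma}

\begin{proof}
Write $s=a+\beta$. The claim is trivial if $s\ge1$. Fix $\eta>0$ and restrict to those $\beta\in S$ with $s\le1-2\eta$. The constants below are uniform over these $\beta$.

Let $t<t'$ be points of $\Lambda$ with $t'-t<\rho_{n_{k_0}}$. Consider the smallest interval of the construction that contains both. Let $n$ be its generation and $G$ its gap. Then $G$ lies between $t$ and $t'$, so $\rho_n\le t'-t\le\ell_n$ and $n>n_{k_0}$. The coefficient $\xi_G$ does not enter $Z_\beta$ on $[0,t]$. Since $1\le(t'-t_G)/\rho_n\le(n+2)^2$, (\ref{psilow}) shows that it enters $Z_\beta(t')$ with a factor of modulus at least
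\begin{equation}\label{diag}
c\,2^{-\sqrt n}\rho_n^{\,s}\,n^{-1}(n+2)^{-8}\ge c_\eta\,(t'-t)^{s+\eta}.
\end{equation}

Now let $t_1<\dots<t_p$ be points of $\Lambda$ in an interval of small length $r$, and let $G_i$ be the gap just chosen between $t_{i-1}$ and $t_i$. Condition on all coefficients except $\xi_{G_2},\dots,\xi_{G_p}$. The vector $(Z_\beta(t_2),\dots,Z_\beta(t_p))$ is a triangular affine function of these, with diagonal entries bounded below by (\ref{diag}). The probability that all $Z_\beta(t_i)$ lie in a given interval of length $r$ is therefore at most
\[
\prod_{i=2}^pC\,r\,(t_i-t_{i-1})^{-s-\eta}.
\]
Let $\mu_\beta$ be the image of Lebesgue measure on $\Lambda$ under $t\mapsto(t,Z_\beta(t))$. Integrating over the $t_i$, we find for every axis-parallel square $Q$ of side $r$ that
\[
\mathbb E\,\mu_\beta(Q)^p\le C_p\,r^{(2-s-\eta)(p-1)},\qquad\text{and so}\qquad
\mathbb P\{\mu_\beta(Q)>r^{2-s-2\eta}\}\le C_p\,r^{\eta p-2}.
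\]

Take $p\ge6/\eta$ and $r=2^{-j}$. All the graphs lie in a fixed bounded region, which meets $O(r^{-2})$ dyadic squares of side $r$, and our set of orders has an $r$-net with $O(r^{-1})$ points. By the Borel--Cantelli lemma, almost surely $\mu_\beta(Q)\le r^{2-s-2\eta}$ for all large $j$, all these squares, and all $\beta$ in the net.

Moving $\beta$ by at most $r$ moves the graph vertically by at most $Cr$ and changes $r^{-s}$ by a bounded factor. Hence $\mu_\beta(Q)\le Cr^{2-s-2\eta}$ for all $\beta$ under consideration and all small squares. The mass distribution principle \cite{Falconer} gives dimension at least $2-s-2\eta$. Let $\eta\to0$ along a sequence.
\end{proof}

\begin{theorem}\label{thm:haus}
(a) Let $B\subset[0,1)$ be countable, and let $d$ be any function on $B$ with $1\le d(\beta)\le2-\beta$. There is a continuous $f$ with $\dH_f=d$ on $B$.

(b) For each $\beta_0\in[0,1)$ there is a continuous $f$ with $\dP_f(\beta_0)=1$ and $\dH_f(\beta)=2-\beta$ for every other $\beta\in[0,1)$.
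\end{theorem}

\begin{proof}
For (b), take $a=0$, $\beta_k=\beta_0$ for all $k$, and $f=X_0$. Apply Lemma~\ref{lem:thin}, and apply Lemma~\ref{lem:thick} with $Y=0$ to the sets $\{\beta\in[0,1]:\dist(\beta-\beta_0,\mathbb Z)\ge1/j\}$, $j=1,2,\dots$.

For (a), we may enlarge $B$ so that it has at least two points. Given $\beta^*\in B$, take $a=2-\beta^*-d(\beta^*)$, and let $(\beta_k)$ list each point of $B\setminus\{\beta^*\}$ infinitely often. Choose $n_k$ so large that $\dist(\beta^*-\beta_k,\mathbb Z)\ge1/n_k$ for $k\ge2$. By the two lemmas and the H\"older bound, some realization of $X_0$ has Hausdorff profile $d(\beta^*)$ at $\beta^*$ and $1$ on the rest of $B$.

List these functions, one for each point of $B$, as $f_1,f_2,\dots$. With $\tau_j=1-2^{1-j}$ put
\[
f(t)=\sum_jc_j\,f_j\bigl(2^j(t-\tau_j)\bigr),
\]
where $c_j>0$ and $\sum c_j\sup_{\mathbb R}|f_j|<\infty$. On $(\tau_j,\tau_{j+1})$ the later terms contribute nothing to $I^\beta f$. The earlier terms contribute a locally Lipschitz function, because their arguments exceed $1$. Adding such a function does not change the Hausdorff dimension of a graph. By countable stability, $\dH_f=\sup_j\dH_{f_j}$, and this equals $d$ on $B$.
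\end{proof}

The same random series shows that these departures from (\ref{law}) are exceptional. Let $C_0^H$ be the Banach space of $H$-H\"older functions on $[0,1]$ that vanish at $0$.

\begin{theorem}\label{thm:prev}
Let $0<H<1$. There is a random element $X$ of $C_0^H$, with compactly supported law, that has the following property. For each $f\in C_0^H$, almost surely the graph of $I^\beta(f+X)$ has Hausdorff, packing and box dimension $2-H-\beta$ for all $\beta\in(-H,1-H)$ simultaneously.
\end{theorem}

\begin{proof}
Take $a=0$ and $\beta_k=0$ in (\ref{X}), and put $X=I^HX_0$. As an element of $C_0^H$ it depends continuously on the coefficients, which range over a compact product space. With $\sigma=H+\beta$ we have $I^\beta(f+X)=X_\sigma+Y_\sigma$, where $Y_\sigma=I^{\sigma-H}f$.

For small $\delta>0$ write $f=I^{H-\delta}g$ with $g$ continuous, so that $Y_\sigma=\kappa_{\sigma-\delta}*g$. The map $\sigma\mapsto\kappa_\sigma\in L^1(0,1)$ is locally Lipschitz for $\sigma>0$. Lemma~\ref{lem:thick} therefore applies on each compact subinterval of $(0,1)$ and gives the lower bound $2-\sigma$. The upper bound holds because $X_\sigma+Y_\sigma$ is $(\sigma-\delta)$-H\"older for every small $\delta$.
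\end{proof}

This is the sense in which Hunt, Sauer and Yorke \cite{HSY} call a property prevalent. The case $\beta=0$ is due to Clausel and Nicolay \cite{CN}; see also Ref.~\cite{BH}.

\section{Conclusions}

Suppose that the graph of a continuous function has dimension $D$. For $0<\beta<1$, the best possible upper bounds for the same dimension of its integral are
\begin{align}
\text{upper box:}&\quad\max\{1,D-\beta\},\\
\text{lower box:}&\quad D-\beta+\frac{\beta(2-D)^2}{1-\beta(D-1)},\\
\text{Hausdorff:}&\quad2-\beta .
\end{align}
For the two box dimensions, Theorems~\ref{thm:upper} and \ref{thm:lower} describe the whole dependence on $\beta$. The choice of dimension, which makes no difference for Weierstrass series, thus decides the answer in general. Theorem~\ref{thm:haus}(b) with $\beta_0=0$ is the extreme case. It gives a graph of packing dimension one all of whose fractional integrals are as rough as those of any bounded function can be.

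The classification also explains the law of Rocco and West. Let $u$ be either $\overline u$ or $\underline u$. By (\ref{backward}), $(1-u(\beta))/\beta$ is non-increasing, and by (\ref{upperslope}) or (\ref{lowerslope}) so is $u(\beta)/(1-\beta)$. Suppose that $f\in C_0^H$ has a graph of upper, or lower, box dimension $2-H$. Write $f=I^ag$ and compare the orders $a$ and $a+\beta$ for $g$. The corresponding dimension of the graph of $I^\beta f$ is at most $2-a-\beta$. It is at least
\[
2-\frac{H(a+\beta)}a\quad(\beta\ge0),\qquad\qquad1+\frac{(1-H)(1-a-\beta)}{1-a}\quad(\beta<0).
\]
Letting $a\uparrow H$ gives exactly $2-H-\beta$ for $-H<\beta<1-H$. The real part of $W$ satisfies the hypothesis with $H=2-D$ \cite{HuLau}. Its box dimension obeys (\ref{law}) because it is already as large as its H\"older exponent permits.

Parts of the necessary conditions are related to earlier results. Condition (i) of Theorem~\ref{thm:lower} is in effect the lower bound of Tian and Liang \cite{TL}. Their work contains the linear law just derived in the case $\beta>0$, under a lower bound on the oscillation, and their examples are the straight profiles in Theorem~\ref{thm:upper}. Jaffard \cite{Jaffard} expressed the upper box dimension of a graph through wavelet coefficients and studied fractional integration in the associated oscillation spaces. For uniformly H\"older functions, the necessity in Theorem~\ref{thm:upper} can also be read from his formula. To our knowledge the two characterizations, the inequality (ii), Theorem~\ref{thm:haus}, and the simultaneous statement in Theorem~\ref{thm:prev} are new.

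We have not characterized the pairs $(\underline d_f,\overline d_f)$, the packing profiles, or the Hausdorff profiles on the whole interval of orders. Some restriction on the last must exist, since there are only continuum many continuous functions.

We end with the equation of motion considered in Ref.~\cite{RW}, in which the derivative of order $\alpha\in(0,1)$ of the response equals a force $f$, so that the response is $I^\alpha f$. If the force is prevalent in $C_0^H$ and $\alpha<1-H$, then $\alpha$ is the difference between the dimensions of force and response. For a general continuous force, the difference of the upper box dimensions is only an upper bound for $\alpha$, provided that the response has dimension greater than one. The Hausdorff dimensions give no information beyond the bound $2-\alpha$ on the dimension of the response.

\begin{thebibliography}{99}

\bibitem{SKM} S.G. Samko, A.A. Kilbas and O.I. Marichev, \textit{Fractional Integrals and Derivatives}, Gordon and Breach (1993), Secs. 2, 3 and 13.

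\bibitem{Tatom} F.B. Tatom, Fractals 3 (1995) 217.

\bibitem{ZZ} M. Z\"ahle and H. Ziezold, J. Comput. Appl. Math. 76 (1996) 265.

\bibitem{RW} A. Rocco and B.J. West, \textit{Fractional calculus and the evolution of fractal phenomena}, Physica A 265 (1999) 535.

\bibitem{HuLau} T.-Y. Hu and K.-S. Lau, Trans. Am. Math. Soc. 335 (1993) 649.

\bibitem{Hunt} B.R. Hunt, Proc. Am. Math. Soc. 126 (1998) 791.

\bibitem{Shen} W. Shen, Math. Z. 289 (2018) 223.

\bibitem{Liu} P. Liu, \textit{Hausdorff dimension of graphs of Weierstrass-type functions}, arXiv:2612.15169. Iuzhakov's theorem for cosine series with arbitrary phases is described there.

\bibitem{LiangSurvey} Y.S. Liang, Fractals 27 (2019) 1950084.

\bibitem{APM} \textit{A technique for estimation of box dimension about fractional integral}, Adv. Pure Math. 13 (2023), doi:10.4236/apm.2023.1310049, Conjecture 1.1.

\bibitem{Liang} Y.S. Liang, Fract. Calc. Appl. Anal. 21 (2018) 1651.

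\bibitem{WJZ} Wu, Ji and Zhang, as quoted in Ref.~\cite{TL} (their Ref.~10).

\bibitem{TL} L. Tian and Y. Liang, \textit{Sharp box-dimension bounds for fractional integrals under unequal H\"older and anti-H\"older exponents}, arXiv:2611.25647.

\bibitem{Falconer} K. Falconer, \textit{Fractal Geometry}, Wiley, New York (1990), Chs. 3, 4 and 11.

\bibitem{Komatsu} H. Komatsu, Pacific J. Math. 19 (1966) 285.

\bibitem{BR} A. Banaji and A. Rutar, Ann. Fenn. Math. 47 (2022) 939.

\bibitem{Berman} S.M. Berman, Indiana Univ. Math. J. 23 (1973) 69.

\bibitem{HSY} B.R. Hunt, T. Sauer and J.A. Yorke, Bull. Am. Math. Soc. 27 (1992) 217.

\bibitem{CN} M. Clausel and S. Nicolay, Nonlinearity 23 (2010) 2101.

\bibitem{BH} F. Bayart and Y. Heurteaux, arXiv:1112.1931.

\bibitem{Jaffard} S. Jaffard, C. R. Acad. Sci. Paris S\'er. I 326 (1998) 555; J. Math. Phys. 39 (1998) 4129.

\end{thebibliography}

\end{document}
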